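\documentclass[a4paper, 11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Theorem}
\newtheorem*{maincorollary}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{example*}{Example}
\newtheorem*{problem*}{Problem}
\newtheorem*{conjecture*}{Conjecture}

\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newenvironment{proofclaim}{\begin{proof}[Proof of Claim]}{\end{proof}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cl}{cl}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Fq}{\mathbb{F}_q}
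\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}
\title[Primitive groups of automorphisms of varieties]{Primitive groups of automorphisms of algebraic varieties in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the primitive actions of infinite-dimensional connected groups on algebraic varieties, in every characteristic. The variety is always a Grassmannian of a pure set, an affine space over a finite field, or a Grassmannian of a vector space over a finite field. The last two types occur only in positive characteristic, and when such an action is $2$-transitive we determine the variety up to isomorphism. It follows that a connected $4$-transitive group of automorphisms is infinitely transitive.
\end{abstract}

\maketitle

\section{Introduction}

The automorphism group of an algebraic variety is often too large to be an algebraic group. Ramanujam \cite{Ram64} showed that one can still speak of its \emph{connected} subgroups, namely those generated by irreducible algebraic families through the identity. They include all groups generated by connected algebraic subgroups, and their orbits behave much like those of algebraic groups \cite{Pop14}. As permutation groups, however, they can be very different. Knop \cite{Kno83} classified the $2$-transitive actions of algebraic groups in all characteristics, and none is $4$-transitive. By contrast, $\Aut(\bA^2)$ is \emph{infinitely transitive}, that is, $j$-transitive for every $j$.

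A great deal is known about infinite transitivity in characteristic $0$, especially for groups generated by additive subgroups \cite{AFKKZ13,AKZ19,AA26}. The closest result to ours is due to Arzhantsev \cite{Arz18}: in characteristic $0$, if a quasi-affine variety of dimension at least $2$ has a nontrivial $\Ga$- or $\mathbb{G}_m$-action and its full automorphism group is $2$-transitive, then that group is infinitely transitive. In the analytic category, the primitive pseudogroups of infinite dimension were classified by Cartan \cite{Car09}. These works rest on vector fields, which say much less about a group in characteristic $p$. There are also new groups to account for, such as the group of additive polynomial automorphisms of $\bA^n$ (see \cite{EK15}). This leaves the following problem.

\begin{problem*}
Determine the primitive, and in particular the multiply transitive, actions of infinite-dimensional connected groups on varieties over an arbitrary algebraically closed field.
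\end{problem*}

We solve this problem. Throughout, $k$ is an algebraically closed field of characteristic $p\ge 0$, varieties are identified with their sets of $k$-points, and \emph{definable} means constructible. A map is definable if its graph is. For an infinite vector space $V$ over $\Fq$, a subgroup of $\GL(V)$ is \emph{dense} if it is transitive on linearly independent $j$-tuples for every $j$. Density in $\AGL(V)$ is defined in the same way, using affine independence.

\begin{maintheorem}
Let $X$ be an irreducible variety of dimension $n\ge1$, and let $G\le\Aut(X)$ be connected and primitive on $X$. If $G$ is not an algebraic group, then there is a definable $G$-equivariant bijection between $X$ and one of the following.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The set of $m$-element subsets, for some $m\ge1$, of an infinite definable set on which $G$ acts infinitely transitively.
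\item An infinite definable $\Fq$-space $V$, on which $G$ acts as a dense subgroup of $\AGL(V)$.
\item The set of $m$-dimensional subspaces, for some $m\ge 1$, of an infinite definable $\Fq$-space $V$. Here $G=\Gamma/\Fq^\times$ for a dense subgroup $\Gamma\le\GL(V)$ containing the scalars.
\end{enumerate}
In \textup{(b)} and \textup{(c)}, we have $p>0$ and $q$ is a power of $p$.

Moreover, in \textup{(b)} there is an isomorphism of varieties $X\cong\bA^n$ under which each element of $G$ is an additive polynomial automorphism followed by a translation. In \textup{(c)} with $m=1$, the group $\Gamma$ acts on $V=\bA^n$ by additive polynomial automorphisms, the scalars act by
\begin{equation}\label{eq.weights}
c\cdot(x_1,\dots,x_n)=(c^{p^{e_1}}x_1,\dots,c^{p^{e_n}}x_n)
\end{equation}
for some $e_i\ge0$, and $X\cong(\bA^n\setminus\{0\})/\Fq^\times$ as a $G$-variety.
\end{maintheorem}

In particular, a primitive connected group that is not algebraic has only finitely many orbits on each power $X^j$. Every case of the Theorem occurs. For $m\ge2$ we assert only a definable bijection, and not an isomorphism of varieties.

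The finite fields come from model theory: the proof constructs a locally finite homogeneous geometry, and such geometries are classified. Both the shape of the answer and our way of recovering $X$ from the geometry are modelled on the coordinatization theorem of Cherlin, Harrington, and Lachlan \cite{CHL85}. No Lie algebras are used, and $G$ is not assumed to contain any algebraic subgroup.

Section~\ref{S.multiple} gives the examples and a Corollary on multiple transitivity, which includes a statement about the full group $\Aut(X)$.

\section{The Theorem}

The proof studies the translates of a largest proper subvariety that is determined, up to finitely many choices, by finitely many points. If infinitely many translates pass through a point, then automorphisms are determined by finitely many jets, and $G$ is algebraic. This is a version of the classical principle, going back to Lie and Cartan, that a geometry with enough distinguished submanifolds has a finite-dimensional group. Otherwise the translates give rise to the geometry mentioned above.

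We use the standard properties of definable sets over $k$ freely. They are closed under projections and under quotients by definable equivalence relations, and dimension is additive and definable in families. A definable function on an irreducible variety agrees on a dense open set with an element of the perfect closure of the function field. See \cite{Poi01} for these facts.

\subsection{Background and preliminary results}

Let $X$ be an irreducible variety. A \emph{family} $(g_t)_{t\in T}$ in $\Aut(X)$ is indexed by an irreducible variety $T$ in such a way that $(t,x)\mapsto g_tx$ is a morphism. It is \emph{unital} if some $g_t$ is the identity. Products and inverses of families are families. A subgroup of $\Aut(X)$ is \emph{connected} if it is generated by unital families; any finitely many of its elements then lie in a single family in that subgroup. Subscripts on a group denote pointwise stabilizers.

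\begin{fact}[{\cite[Lemma~2]{Ram64}, \cite[Theorem~1]{Pop14}}]\label{fact.orbits}
Let $G\le\Aut(X)$ be connected and $j\ge1$. The orbits of $G$ on $X^j$ are irreducible and locally closed. There is a family $(g_t)_{t\in T}$ in $G$ such that $Ga=\{g_ta\mid t\in T\}$ for every $a\in X^j$.
\end{fact}

\begin{fact}[\cite{Ram64}; see also \cite{CKRS26}]\label{fact.ram}
Let $G\le\Aut(X)$ be connected. If $\dim T$ is bounded over all families $(g_t)_{t\in T}$ in $G$ with $t\mapsto g_t$ injective, then $G$ is a connected algebraic group acting regularly on $X$.
\end{fact}

A \emph{geometry} is a set with a finitary closure operator that satisfies exchange and for which the empty set and all singletons are closed. It is \emph{locally finite} if finite sets have finite closures. It is then called \emph{homogeneous} if, for each finite closed set $A$, the automorphisms fixing $A$ pointwise are transitive on the complement of $A$. The next result, due to Zilber and to Cherlin, is our main external input. Evans and Hrushovski gave further proofs.

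\begin{fact}[\cite{Zil93,CHL85,Eva86,Hru92}]\label{fact.geometry}
An infinite, locally finite, homogeneous geometry is either trivial (every set is closed) or isomorphic to an affine or projective geometry over a finite field.
\end{fact}

\begin{fact}[{\cite[Chapter~4]{Poi01}, \cite[Chapter~VII]{Ser88}}]\label{fact.groups}
A group definable over $k$ is definably isomorphic to an algebraic group. Its identity component is its smallest definable subgroup of finite index. If a nontrivial connected commutative algebraic group has prime exponent, then that prime is $p$ and the group is isomorphic to a power of $\Ga$.
\end{fact}

For the rest of this subsection, $G\le\Aut(X)$ is connected.

\begin{definition*}
An automorphism is \emph{$r$-trivial at $x$} if it fixes $x$ and acts trivially on $\cO_{X,x}/\fm_x^{r+1}$. An irreducible closed subvariety $Z\subseteq X$ is \emph{finitely based} if it has a finite orbit under $G_a$ for some finite tuple $a$ of points of $X$.
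\end{definition*}

Points are finitely based, and so are translates of finitely based subvarieties. If a closed set is invariant under a subgroup of finite index in some $G_a$, then its irreducible components are finitely based.

\begin{lemma}\label{lem.determined}
Suppose there are a finite set $S\subseteq X$ and an integer $r\ge0$ such that the identity is the only element of $G$ that is $r$-trivial at every point of $S$. Then $G$ is algebraic.
\end{lemma}
\begin{proof}
Fix a finite affine open cover of $X$, with each member embedded in $\bA^N$. Let $(g_t)_{t\in T}$ be an injective family in $G$. After shrinking $T$, we may assume that for each $x\in S$ the points $g_tx$ all lie in one member of the cover. Pulling back its coordinates by $g_t$ gives a morphism
\[T\longrightarrow\prod_{x\in S}\bigl(\cO_{X,x}/\fm_x^{r+1}\bigr)^N.\]
If $s$ and $t$ have the same image, then $g_s^{-1}g_t$ is $r$-trivial on $S$, so $s=t$. This bounds $\dim T$, and Fact~\ref{fact.ram} applies.
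\end{proof}

\begin{lemma}\label{lem.family}
If $b$ is a finite tuple of finitely based subvarieties, then $Gb=\{g_tb\mid t\in T\}$ for some family $(g_t)_{t\in T}$ in $G$.
\end{lemma}
\begin{proof}
Choose a tuple $a$ such that the orbit $G_ab=\{h_1b,\dots,h_sb\}$ is finite. By Fact~\ref{fact.orbits}, some family in $G$ meets every left coset of $G_a$. Multiply it on the right by a family in $G$ containing $h_1,\dots,h_s$.
\end{proof}

The last lemma takes the place of the usual infinitesimal arguments.

\begin{lemma}[Jet Lemma]\label{lem.jets}
Let $Z$ be finitely based and $x\in X$. There is an $r$ such that every element of $G$ that is $r$-trivial at $x$ stabilizes every $G$-translate of $Z$ through $x$.
\end{lemma}
\begin{proof}
We may assume $d:=\dim Z\ge1$. Take an affine neighbourhood $U$ of $x$, embedded as a closed subset of $\bA^N$. By Lemma~\ref{lem.family}, the traces on $U$ of the translates of $Z$ are the fibres of a single closed subset of some $T\times U$. So there is $\delta\ge1$ such that each trace is the zero set in $\bA^N$ of polynomials of degree at most $\delta$. Put $r:=\delta^{N+1}$.

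Let $g$ be $r$-trivial at $x$, and let $Z'$ be a translate through $x$ with $gZ'\ne Z'$. Then $Z'\not\subseteq gZ'$, so some polynomial $f$ of degree at most $\delta$ vanishes on $gZ'\cap U$ but not on $Z'\cap U$. Now $f\circ g$ vanishes on $Z'$ near $x$, and $f-f\circ g\in\fm_x^{r+1}$. Hence $f|_{Z'}\in\fm_{Z',x}^{r+1}$.

Cut $Z'\cap U$ with a general affine subspace of codimension $d-1$ through $x$. The intersection has pure dimension $1$ and contains only finitely many zeros of $f$. Let $C$ be a component through $x$. By B\'ezout's inequality, $\deg C\le\delta^N$. On the smooth projective model of $C$, the nonzero function $f$ therefore has at most $\delta^{N+1}=r$ zeros, counted with multiplicity. But it vanishes to order at least $r+1$ at a point over $x$, a contradiction.
\end{proof}

\subsection{The proof}

\begin{proof}[Proof of the Theorem]
Assume $G$ is not algebraic. Choose a finitely based $Z\ne X$ of largest possible dimension $d$, where $d=0$ is allowed. Let $Y$ be the set of $G$-translates of $Z$. Its members cover $X$, so $Y$ is infinite.

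By Lemma~\ref{lem.family}, $Y=\{g_tZ\mid t\in T\}$ for some family in $G$. We regard $Y$ as a definable quotient of $T$. Then incidence between $X$ and $Y$ is definable, and each element of $G$ acts definably on $Y$. The same lemma shows that every $G$-orbit on $Y^j$ is definable. Taking fibres, so is every $G_B$-orbit on $Y^j$, for finite $B\subseteq Y$. Note also that each such $G_B$ contains a subgroup of finite index in some $G_a$.

Let $R\subseteq X^2$ be the set of pairs that lie on a common member of $Y$, and write $R(x)$ for its fibres. As the image of a morphism $T\times Z\times Z\to X^2$, the set $R$ is definable and has irreducible closure.

\begin{claim}\label{claim.finite}
Only finitely many members of $Y$ pass through each point of $X$.
\end{claim}
\begin{proofclaim}
Suppose not. By transitivity, each $R(x)$ is then a union of infinitely many irreducible closed sets of dimension $d$. Its closure is $G_x$-invariant and has a component of dimension greater than $d$. That component is finitely based, so it equals $X$. Thus $R$ is dense in $X^2$.

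For $z,z'\in X$, let $D(z,z')$ be the set of $x\in X$ such that each member of $Y$ through $x$ contains either both of $z,z'$ or neither. Write $z\equiv z'$ if the definable set $D(z,z')$ is dense. This is a $G$-invariant equivalence relation. If it were universal, then $\{(x,z,z')\mid x\in D(z,z')\}$ would be dense in $X^3$. We could then choose $(x,z)\in R$ with $x\in D(z,z')$ for a dense set of $z'$. A member of $Y$ through $x$ and $z$ would contain that dense set, which is impossible. By primitivity, $\equiv$ is equality, so $\dim D(z,z')\le n-1$ whenever $z\ne z'$.

Consider the tuples $(z,z',x_0,\dots,x_{2n})$ with $z\neq z'$ and all $x_i\in D(z,z')$. They form a definable set of dimension at most
\[2n+(2n+1)(n-1)<\dim X^{2n+1}.\]
Hence some set $S=\{x_0,\dots,x_{2n}\}$ is contained in no $D(z,z')$ with $z\ne z'$. Choose $r$ as in the Jet Lemma for all points of $S$. If $g\in G$ is $r$-trivial on $S$, then $S\subseteq D(z,gz)$ for every $z$, so $g=1$. By Lemma~\ref{lem.determined}, $G$ is algebraic, a contradiction.
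\end{proofclaim}

\begin{claim}\label{claim.minimal}
If $B\subseteq Y$ is finite, then every definable $G_B$-invariant subset of $Y$ is finite or cofinite.
\end{claim}
\begin{proofclaim}
By Claim~\ref{claim.finite}, $\dim R=n+d$. Suppose $Y=Y_1\sqcup Y_2$, with each $Y_i$ infinite, definable, and $G_B$-invariant. The closure of the union of the members of $Y_i$ has a component of dimension greater than $d$. This component is finitely based, so the union is dense in $X$. Therefore the set $R_i$ of pairs lying on a common member of $Y_i$ has dimension $n+d$. Since $\overline R$ is irreducible, $R_1\cap R_2$ also has dimension $n+d$.

On the other hand, if $(x,z)\in R_1\cap R_2$, then $z$ lies in the intersection of two distinct members of $Y$ through $x$. For given $x$ there are finitely many such intersections, each of dimension less than $d$. So $\dim(R_1\cap R_2)<n+d$, a contradiction.
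\end{proofclaim}

\begin{claim}\label{claim.jordan}
If $B\subseteq Y$ is finite, then $G_B$ has a cofinite orbit on $Y$.
\end{claim}
\begin{proofclaim}
Otherwise all $G_B$-orbits on $Y$ are finite, by Claim~\ref{claim.minimal}. The map sending $x\in X$ to the finite set of members through $x$ is equivariant and nonconstant, hence injective by primitivity. So all $G_B$-orbits on $X$ are finite, and the same then holds for some $G_a$.

Apply Fact~\ref{fact.orbits} to the tuples $(a,z)$ with $z\in X$. We obtain a family $(h_s)_{s\in T'}$ such that $G_az=\{h_sz\mid s\in T'_a\}$ for all $z$, where $T'_a:=\{s\in T'\mid h_sa=a\}$. On each irreducible component of $T'_a$, every morphism $s\mapsto h_sz$ has finite image and so is constant. Thus $H:=\{h_s\mid s\in T'_a\}$ is finite. For $g\in G_a$, the closed sets $\{z\mid gz=hz\}$ with $h\in H$ cover $X$, so $g\in H$. Hence $G_a$ is finite, and it becomes trivial when $a$ is enlarged. Lemma~\ref{lem.determined}, with $r=0$, gives a contradiction.
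\end{proofclaim}

By induction on $j$, each $G_B$ has finitely many orbits on $Y^j$. So \emph{every} $G_B$-invariant subset of $Y^j$ is definable. For finite $B$, let $\cl(B)$ be the complement of the cofinite orbit of $G_B$, and extend $\cl$ to infinite sets by taking unions.

\begin{claim}\label{claim.geometry}
The sets $\cl(y)$, for $y\in Y$, are the points of an infinite, definable, locally finite, homogeneous geometry $P$. For some $m\ge1$, there is a definable equivariant bijection between $X$ and the set of closed subsets of $P$ of rank $m$.
\end{claim}
\begin{proofclaim}
For finite $B$, the set $\cl(B)$ is the union of the finite $G_B$-orbits, so $\cl$ is monotone and $B\subseteq\cl(B)$. It is idempotent because $G_{\cl(B)}$ has finite index in $G_B$. The sets $\cl(B\cup\{y\})$ with $y\notin\cl(B)$ are conjugate under $G_B$, so they have the same finite size. Any inclusion between two of them is therefore an equality, which is the exchange property. Also $\cl(\emptyset)=\emptyset$.

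It follows that the sets $\cl(y)$ partition $Y$ and that the definable quotient $P$ is an infinite, locally finite geometry. By construction, $G_A$ is transitive on $P\setminus A$ for every finite closed $A\subseteq P$. So $P$ is homogeneous, and $G$ is transitive on the closed sets of each finite rank.

Send $x\in X$ to the closure in $P$ of the images of the members of $Y$ through $x$. This map is definable and equivariant, so its image consists of all closed sets of some rank $m\ge1$. It is not constant, so it is injective by primitivity.
\end{proofclaim}

Both $P$ and $X$ are now equivariant definable images of invariant subsets of powers of $Y$. Consequently:
\begin{equation}\label{eq.definable}
\text{for finite $A\subseteq P$, all $G_A$-invariant subsets of $P^j$ and $X^j$ are definable.}
\end{equation}
We apply Fact~\ref{fact.geometry}. If $P$ is trivial, we are in case (a). Assume from now on that $P$ is the affine or projective geometry of an infinite $\Fq$-space $V$. By the fundamental theorems of affine and projective geometry, $G$ acts through semi-affine or semilinear maps. In the affine case $m=1$, since otherwise parallelism would contradict primitivity; so there $X=P=V$.

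\begin{claim}\label{claim.dense}
In the affine case, $\Gamma:=G$ is a dense subgroup of $\AGL(V)$. In the projective case, $G\le\PGL(V)$ and its preimage $\Gamma$ in $\GL(V)$ is dense.
\end{claim}
\begin{proofclaim}
Let $G^+$ be the kernel of the natural map $G\to\Aut(\Fq)$, and let $A$ be a line of $P$. Then $G_A\le G^+$. Each point of $P$ is an intersection of finitely many closed sets of rank $m$, so $G_a\le G_A$ for some tuple $a$ from $X$. The orbit $Ga$ is thus a disjoint union of $|G:G^+|$ orbits of $G^+$. These are definable by \eqref{eq.definable} and are permuted transitively by $G$, so each is dense in the irreducible variety $Ga$. Hence $G=G^+$.

Since $G$ is transitive on independent tuples of $P$ of each length, this settles the affine case. In the projective case, let $U'\le V$ have finite dimension at least $3$, and let $U$ be a hyperplane of $U'$. Consider the elements of $\Gamma$ that fix $U$ pointwise and stabilize $U'$. They induce a subgroup of $\GL(U')_U\cong U\rtimes\Fq^\times$ that is transitive on the $|U|$ points of $\bP(U')\setminus\bP(U)$. Its order is divisible by $|U|$, so it contains the normal Sylow subgroup $U$, which consists of all transvections with axis $U$. Letting $U$ vary, we see that the stabilizer of $U'$ in $\Gamma$ induces at least $\SL(U')$. Since $U'$ can be taken arbitrarily large, $\Gamma$ is dense.
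\end{proofclaim}

\begin{claim}\label{claim.vector}
The $\Fq$-space $V$, its natural map to $P$, and each element of $\Gamma$ are definable. Moreover, $p>0$, $q$ is a power of $p$, and $(V,+)$ is definably isomorphic to a power of $\Ga$.
\end{claim}
\begin{proofclaim}
In the affine case, the graphs of addition and of the scalar maps are invariant under the stabilizer of $0$, so \eqref{eq.definable} applies.

In the projective case, fix a $2$-dimensional $W\le V$ and a nonzero $w\in W$, and put $A:=\bP(W)$. The group $G_A$ acts on $V$ through the unique lifts that fix $W$ pointwise. The map
\[V\setminus W\longrightarrow P^2,\qquad v\longmapsto(\langle v\rangle,\langle v+w\rangle)\]
is injective and $G_A$-equivariant. Identify $V$ with the disjoint union of its image and the finite set $W$. By \eqref{eq.definable}, this set, its vector space operations, and the map $V\setminus\{0\}\to P$ are definable. For $\gamma\in\Gamma$ and $v\notin W$, the vector $\gamma v$ is the unique $v'$ with $\langle v'\rangle=\gamma\langle v\rangle$ and $\langle v'+\gamma w\rangle=\gamma\langle v+w\rangle$. So $\gamma$ is definable.

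In both cases the identity component of $V$ is nonzero and is invariant under definable automorphisms. By Claim~\ref{claim.dense}, these are transitive on $V\setminus\{0\}$, so $V$ is connected. Fact~\ref{fact.groups} completes the proof.
\end{proofclaim}

We have established (b) and (c). It remains to identify the variety $X$ when $m=1$, which we now assume. The difficulty is that a definable bijection may be inseparable.

Put $V':=V$ and $C:=1$ in the affine case, and $V':=V\setminus\{0\}$ and $C:=\Fq^\times$ in the projective case. Let $\pi\colon V'\to X$ be the natural definable map. Its fibres are the $C$-orbits, so $V\cong\Ga^n$ definably. Let $K$ be the field of definable functions $V\to k$, two being identified if they agree outside a set of smaller dimension. This is the perfect closure of $k(\Ga^n)$, and $\Gamma$ acts on it. Through $\pi$, the fixed field $K^C$ is the perfect closure of $k(X)$.

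Let $L$ be the separable closure of $k(X)$ in $K$. Then $L$ is $\Gamma$-invariant, $K/L$ is purely inseparable, and $L^C=k(X)$. In particular, $L$ is finitely generated over $k$. Let $\Lambda$ be the group of definable additive maps $V\to k$ that lie in $L$; note that an additive map is determined by its class in $K$. It is a left module over the twisted polynomial ring $k[F]$, where $F\lambda=\lambda^p$. As $k$ is perfect, this ring is left and right Euclidean, so its finitely generated torsion-free modules are free (see \cite{Gos96}).

\begin{claim}\label{claim.coordinates}
The module $\Lambda$ has a basis $x_1,\dots,x_n$ that identifies $V$ with $k^n$. In these coordinates, each element of $\Gamma$ is an additive polynomial automorphism followed by a translation. In the projective case, we may arrange that \eqref{eq.weights} holds.
\end{claim}
\begin{proofclaim}
Let $y_1,\dots,y_n$ be the coordinates of some definable isomorphism $V\cong\Ga^n$. For large $e$, all $y_i^{p^e}$ lie in $L$, and $L^{p^e}\subseteq k(y_1,\dots,y_n)$. An additive map that is regular on a dense open set is regular everywhere, and hence is an additive polynomial. Therefore
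\[\bigoplus_i k[F]\,y_i^{p^e}\subseteq\Lambda\subseteq\bigoplus_i k[F]\,y_i^{1/p^e},\]
and $\Lambda$ is free of rank $n$. Any basis $x_1,\dots,x_n$ gives an injective definable homomorphism $V\to k^n$, which is surjective by dimension. For $\gamma\in\Gamma$, the function $x_i\circ\gamma-x_i(\gamma0)$ lies in $\Lambda$. So $\gamma$ and its inverse have the stated form.

In the projective case, the scalars preserve $L$. They act on $\Lambda$ by $k[F]$-linear maps and make it a module over $k\otimes_{\mathbb{F}_p}\Fq$, a product of copies of $k$. Thus $\Lambda$ is the direct sum of eigenspaces for the embeddings $c\mapsto c^{p^i}$ of $\Fq$ in $k$. We find a basis of eigenvectors by induction on the rank. Take a nonzero eigenvector $\lambda$, and let $\Lambda_1$ be the preimage of the torsion submodule of $\Lambda/k[F]\lambda$. It is $\Fq$-invariant and free of rank one. Its generator is unique up to $k^\times$, so is an eigenvector. The quotient $\Lambda/\Lambda_1$ is free, and a basis of eigenvectors for it lifts to eigenvectors in $\Lambda$.
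\end{proofclaim}

\begin{claim}
We have $L=k(x_1,\dots,x_n)$, and $\pi$ induces an isomorphism of varieties $V'/C\to X$.
\end{claim}
\begin{proofclaim}
Put $E:=k(x_1,\dots,x_n)\subseteq L$. Its perfect closure is $K$, so $L/E$ is purely inseparable. Suppose $L\ne E$. Then $M:=E\cap L^p$ is a $\Gamma$-invariant field with $E^p\subsetneq M\subseteq E$. The differentials $df$, for $f\in M$, span a nonzero $\Gamma$-invariant subspace $\Omega$ of $\bigoplus_iE\,dx_i$. Put $s:=\dim_E\Omega$. Then $\Omega$ defines a rational map $\varphi$ from $\bA^n$ to the Grassmann variety of $s$-dimensional subspaces of $\bigoplus_ik\,dx_i$.

By Claim~\ref{claim.coordinates}, each element of $\Gamma$ has a constant Jacobian matrix. So $\varphi$ is equivariant for an action of $\Gamma$ on the Grassmann variety that factors through $\GL_n(k)$. For every $j$, the independent $j$-tuples form a single $\Gamma$-orbit, which is Zariski dense in $V^j$. If $\Phi$ is the closure of the image of $\varphi$, it follows that $\Phi^j$ lies in the closure of one $\GL_n(k)$-orbit. Hence $j\dim\Phi\le n^2$ for all $j$, and $\varphi$ is constant.

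Thus $d\ell\in\Omega$ for some nonzero linear form $\ell=\sum c_ix_i$. Every derivation of $E$ that kills $M$ then kills $\ell$. Since $E^p\subseteq M$, this forces $\ell\in M$. So the additive function $\ell^{1/p}$ lies in $L$, and hence in $\Lambda=\bigoplus_ik[F]x_i$, which is absurd. We conclude that $L=E$.

The finite group $C$ acts freely on the quasi-affine variety $V'$, and $V'/C$ has function field $E^C=k(X)$. So the $G$-equivariant bijection $V'/C\to X$ restricts to an isomorphism between dense open subsets. As $G$ acts transitively by automorphisms on both varieties, it is an isomorphism everywhere.
\end{proofclaim}

This completes the proof of the Theorem.
\end{proof}

\section{An application to multiple transitivity}\label{S.multiple}

We first check that the list in the Theorem cannot be shortened. For $N\ge2$, the polynomial shears generate a connected subgroup of $\Aut(\bA^N)$, which is infinitely transitive by Lagrange interpolation. Its action on the variety of $m$-element subsets of $\bA^N$ gives case (a). The other cases arise from additive shears.

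\begin{example*}
Let $p>0$, $q=p^f$, and $n\ge2$, and make $V=k^n$ an $\Fq$-space by \eqref{eq.weights}, with any choice of the $e_i$. Let $\Gamma_0\le\GL(V)$ be the connected group generated by the one-parameter groups
\[x_i\mapsto x_i+tx_j^{p^s}\qquad(i\ne j,\quad s\ge0,\quad s\equiv e_i-e_j \bmod f).\]
Let $U\le V$ be a finite subspace and $h$ an $\Fq$-linear map from $x_j(U)$ to the $i$th coordinate line. By Moore's determinant \cite[Section~1.3]{Gos96}, some element of $\Gamma_0$ acts on $U$ as $x_i\mapsto x_i+h(x_j)$.

For $j=2,\dots,n$ in turn, add to $x_1$ a term $h(x_j)$, where $h$ is injective and its image meets $x_1(U)$ trivially. This makes $x_1$ injective on $U$. We can then prescribe the values of $x_2,\dots,x_n$ on a basis of $U$, taking independent values for $x_2$, and finally use $x_2$ to make $x_1$ vanish. So $\Gamma_0$ is dense in $\GL(V)$.

Adjoining the translations gives case (b). The action of $\Gamma_0$ on the variety of independent $m$-tuples modulo $\GL_m(\Fq)$ gives case (c).
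\end{example*}

Thus, in positive characteristic, an infinite-dimensional connected group can be $2$-transitive without being $3$-transitive. With $q=2$ in case (b), it can be $3$-transitive without being $4$-transitive. For full automorphism groups in characteristic $0$, Arzhantsev proposed the following, as part of a conjecture that also predicts the existence of $\Ga$-actions.

\begin{conjecture*}[{see \cite[Conjecture~1]{Arz18}}]
Let $X$ be an irreducible quasi-affine variety of dimension at least $2$. If $\Aut(X)$ is $2$-transitive on an open orbit, then it is infinitely transitive on that orbit.
\end{conjecture*}

The first two parts of the Corollary extend Knop's classification to infinite dimension. The third shows that, despite the Example, the conjectured implication holds in every characteristic when $k$ is uncountable and the orbit is all of $X$.

\begin{maincorollary}
Let $X$ be an irreducible variety of dimension $n\ge2$, and let $G\le\Aut(X)$ be connected.
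\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $G$ is $2$-transitive, then $G$ is algebraic, or $G$ is infinitely transitive, or $p>0$ and the action is as in \textup{(b)} or as in \textup{(c)} with $m=1$.
\item If $G$ is $4$-transitive, or if $G$ is $3$-transitive and $p\ne2$, then $G$ is infinitely transitive.
\item If $k$ is uncountable and $\Aut(X)$ is $2$-transitive on $X$, then $X\cong\bP^n$ or $\Aut(X)$ is infinitely transitive.
\end{enumerate}
\end{maincorollary}
\begin{proof}
For $m\ge2$, two distinct $m$-subsets or $m$-dimensional subspaces can have intersections of different sizes. So (1) follows from the Theorem.

By \cite{Kno83}, a $2$-transitive action of an algebraic group is either that of $\PGL_{n+1}$ on $\bP^n$ or that of a group of affine transformations on $\bA^n$. None is $3$-transitive when $n\ge2$. In (b) with $q>2$, and in (c) with $m=1$, lines have at least three points, so the action is not $3$-transitive. In (b) with $q=2$, we have $p=2$ and planes have four points, so the action is not $4$-transitive. This proves (2).

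For (3), take $G$ to be the normal subgroup of $\Aut(X)$ generated by all unital families. Choose a model $X_0$ of $X$ over a countable algebraically closed field $k_0\subseteq k$. Each automorphism of $X$ comes from an $A$-automorphism of $X_0\times\Spec A$, for some finitely generated $k_0$-algebra $A\subseteq k$. It thus belongs to one of countably many families, indexed by the varieties $\Spec(A\otimes_{k_0}k)$. Each family lies in one coset of $G$, so $G$ has countable index in $\Aut(X)$.

Hence $G$ has countably many orbits on pairs of distinct points. As $k$ is uncountable, one of them is dense, and therefore open. Since $\Aut(X)$ permutes these orbits transitively, there is only one, and (1) applies to $G$. If $X\cong\bP^n$, if $X\cong\bA^n$, or if $G$ is infinitely transitive, we are done.

There remains case (c), with $X=(\bA^n\setminus\{0\})/\Fq^\times$. Choose $N\ge1$, not a power of $p$, with $Np^{e_2}\equiv p^{e_1}\pmod{q-1}$. The shears $x_1\mapsto x_1+tx_2^N$ commute with \eqref{eq.weights}, so they induce a unital family on $X$, which lies in $G$. As $\bA^n$ is irreducible, each of these shears differs from an element of $\Gamma$ by a scalar, and so is additive. This is false for $t\ne0$.
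\end{proof}

Part (3) does not cover countable fields or proper open orbits, and it says nothing about the existence of $\Ga$-actions. The Theorem also leaves open which varieties carry an infinitely transitive connected group. That is now the only case of (1) in which the variety is not known explicitly.

\end{document}
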